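\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A Two-point Estimate for Star-shaped Centrosymmetric Curves under Gage's Area-preserving Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of the theorem of Gao and Pan that, under Gage's area-preserving flow, a star-shaped centrosymmetric curve stays smooth for all time, becomes convex and tends to a circle. A single maximum principle, applied to a quadratic function of two points of the curve, gives both star-shapedness and roundness. Only short time existence is quoted.

\section{Introduction}

Let $X:S^1\to\mathbb{R}^2$ be a smooth embedded closed curve, oriented counterclockwise, with arc length $s$ and length $L$. Write $J$ for the rotation through $\pi/2$. The unit tangent is $T=X_s$, the inward normal is $N=JT$, and the curvature $\kappa$ is given by $T_s=\kappa N$. We call the curve \textbf{star-shaped} if $\det(X-P,T)>0$ everywhere for some point $P$, a star center. We call it \textbf{centrosymmetric} if its image is invariant under the reflection in a point, which will always be the origin $O$.

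Gage's {\bf area-preserving flow (GAPF)} is the problem
\begin{equation}\label{eq:flow}
\left\{\begin{array}{ll}
X_t(\varphi,t)=(\kappa-h)N, \quad h(t)=\dfrac{2\pi}{L(t)}, & \text{in } S^1\times(0,\omega),\\[2mm]
X(\varphi,0)=X_0(\varphi) & \text{on } S^1.
\end{array}\right.
\end{equation}
Convex curves converge to circles under this flow \cite{Gage}. General embedded curves can cross themselves \cite{MS}, so Grayson's theorem \cite{Grayson} on the {\bf curve shortening flow (CSF)} has no unrestricted analogue. Gao and Pan \cite[Theorem 1.1]{GP} showed that star-shapedness together with central symmetry is enough for convergence. We reprove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $X_0$ be a smooth, embedded, star-shaped and centrosymmetric curve enclosing the area $A_0$. Then the flow \eqref{eq:flow} has a smooth solution on $[0,+\infty)$. The evolving curve is always star-shaped with respect to $O$, and it is strictly convex after a finite time. As $t\to+\infty$ it converges to the circle of radius $R=\sqrt{A_0/\pi}$ centered at $O$: its radial function tends to $R$ exponentially fast in every $C^k$ norm.
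\end{theorem}

The proof in \cite{GP} keeps the curve away from $O$ by a comparison with the CSF, which calls for the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Grayson}. It then reaches convexity by integral estimates and ends with Gage's theorem for convex curves. A second proof, by Gao, Zhang and Zhang \cite{GZZ}, is more general, since it needs no symmetry. It rests on Dittberner's theorem \cite{Dit} for curves whose arcs all have total curvature at least $-\pi$, which is proved by a chord-arc estimate and an analysis of blow-up limits. Once global existence is known, exponential convergence also follows from \cite{Dit, Miura, NN}.

None of these results is used here. In their place we prove that any two points $x,y$ of the curve at time $t$ satisfy
\begin{equation}\label{eq:idea}
|y|^2-|x|^2\le M_0e^{-ct}\,|\det(x,y)|
\end{equation}
for some constants $M_0,c>0$. Geometrically, the inscribed parallelograms with vertices $\pm x,\pm y$ become rectangles at an exponential rate. The inequality holds because $|y|^2-|x|^2$ and $\det(x,y)$ both solve the heat equation on $S^1\times S^1$ under the CSF, while the nonlocal term of the GAPF has a favorable sign. Letting $y\to x$ shows that the radial function is nearly constant in $C^1$ for large $t$, and that star-shapedness never degenerates. The rest is routine.

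Two-point maximum principles for curves go back to the embeddedness proof of Gage and Hamilton \cite{GH}, which applies the same heat operator to $|y-x|^2$. They were developed by Huisken \cite{Hui98} and by Andrews and Bryan \cite{AB}. Obtaining a gradient bound by doubling the variable is an idea of Kruzhkov; see Andrews and Clutterbuck \cite{AC}. We have not found \eqref{eq:idea} in the literature. The curvature is bounded by means of Tso's quotient \cite{Tso}, as it is in \cite{GP}, and its derivatives by Bernstein's method.

Section 2 collects elementary facts about the flow. Section 3 proves \eqref{eq:idea} and deduces global existence. Section 4 finishes the proof of Theorem \ref{thm:main}.

\section{Preparation}

Let $r=|X|$, let $\theta$ be the polar angle, and let
$$p=-\langle X,N\rangle=\det(X,T)$$
be the support function. If $p>0$, then $r>0$ and $\theta_s=p/r^2>0$. So a closed curve with $p>0$ is embedded exactly when it winds once around $O$. It is then a polar graph $r=r(\theta)$, and
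\begin{equation}\label{eq:polar}
\partial_\theta=\frac{r^2}{p}\,\partial_s,\qquad p=\frac{r}{\sqrt{1+(r_\theta/r)^2}}.
\end{equation}

From now on $X_0$ is as in Theorem \ref{thm:main}, and $L_0$ is its length. If $P$ is a star center of $X_0$, then $-\langle X_0-P,N\rangle>0$ everywhere, and by symmetry $-\langle X_0+P,N\rangle>0$ as well. Adding these inequalities gives $p>0$. We may therefore parametrize $X_0$ by its polar angle, so that $X_0(\varphi+\pi)=-X_0(\varphi)$.

We take for granted the standard local theory (see \cite{ES, Gage, Hui87}): \emph{for every smooth embedded closed initial curve, the problem \eqref{eq:flow} has a unique smooth solution on some time interval $[0,\varepsilon)$.} Let $[0,\omega)$, with $0<\omega\le+\infty$, be the largest interval on which the solution starting from $X_0$ is smooth \emph{and satisfies $p>0$}. The winding number around $O$ cannot change on this interval, so each $X(\cdot,t)$ is a polar graph $r=r(\theta,t)$.

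Time derivatives are always taken with $\varphi$ fixed. With $g=|X_\varphi|$, differentiation of \eqref{eq:flow} gives the usual formulas
\begin{gather}
(\log g)_t=-\kappa(\kappa-h),\qquad
\partial_t\partial_s=\partial_s\partial_t+\kappa(\kappa-h)\partial_s,\qquad
N_t=-\kappa_sT,\label{eq:basic}\\
\kappa_t-\kappa_{ss}=\kappa^2(\kappa-h).\label{eq:kappa}
\end{gather}
Since $p_t=h-\kappa+\kappa_s\langle X,T\rangle$ and $p_{ss}=\kappa-\kappa^2p+\kappa_s\langle X,T\rangle$, we also have
\begin{equation}\label{eq:p}
p_t-p_{ss}=\kappa^2p-2\kappa+h.
\end{equation}

\begin{lemma}\label{lem:basic}
For each $t\in[0,\omega)$ we have $X(\varphi+\pi,t)=-X(\varphi,t)$. The $\pi$-periodic function $r(\cdot,t)$ takes the value $R$, and
$$r\le L/4,\qquad 4R\le L\le L_0.$$
In particular $h\le \pi/(2R)$.
\end{lemma}

\begin{proof}
The map $-X(\varphi+\pi,t)$ solves \eqref{eq:flow} with the same initial curve, so it equals $X(\varphi,t)$ by uniqueness. Because $\int(\kappa-h)\,ds=0$, the enclosed area $A$ and the length satisfy
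$$A'=-\int(\kappa-h)\,ds=0,\qquad L'=-\int(\kappa-h)^2\,ds\le0.$$
Thus $L\le L_0$ and $\frac12\int_0^{2\pi}r^2\,d\theta=\pi R^2$, which forces $r=R$ somewhere. Opposite points are joined by an arc of length $L/2$, so $2r\le L/2$. This gives $L\ge 4R$ too.
\end{proof}

\section{Global existence}

\subsection{The two-point estimate}

Let $x,y$ be points of $X_0$, and let $\alpha\in[0,\pi/2]$ be the angle between the lines $Ox$ and $Oy$. As $r(\cdot,0)$ is $\pi$-periodic,
$$|y|^2-|x|^2\le\alpha\max|(r^2)_\theta|,\qquad
|\det(x,y)|=|x||y|\sin\alpha\ge\frac{2\alpha}{\pi}\min r^2.$$
Hence we can fix $M_0>0$ such that \eqref{eq:idea} holds at $t=0$. Put
$$c=\frac{8\pi}{L_0^2},\qquad M=M(t)=M_0e^{-ct}.$$

\begin{lemma}\label{lem:two}
For every $t\in[0,\omega)$ and all points $x,y$ of $X(\cdot,t)$,
$$|y|^2-|x|^2\le M(t)\,|\det(x,y)|.$$
\end{lemma}

\begin{proof}
With $x=X(\varphi_1,t)$ and $y=X(\varphi_2,t)$, define
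$$Z(\varphi_1,\varphi_2,t)=|y|^2-|x|^2-M|\det(x,y)|.$$
The subscripts $1$ and $2$ will refer to the points $x$ and $y$. Suppose that $Z$ is positive somewhere in $S^1\times S^1\times[0,t_1]$, where $t_1<\omega$. Choose a constant $\Lambda$ with $\Lambda>3h/r$ on $S^1\times[0,t_1]$. We work at a point where $e^{-\Lambda t}Z$ attains its maximum over $S^1\times S^1\times[0,t_1]$.

At this point $Z>0$, so $t>0$ and $|y|>|x|$. A line through $O$ meets the curve only in a pair of opposite points, hence $\det(x,y)\neq0$. Replacing $y$ by $-y$ does not change $Z$, so we may assume that
$$D:=\det(x,y)=\langle Jx,y\rangle=-\langle x,Jy\rangle>0.$$
Then $Z=|y|^2-|x|^2-MD$ nearby. This function is smooth, and at the maximum point
\begin{equation}\label{eq:max}
Z_{s_1}=Z_{s_2}=0,\qquad Z_t-Z_{s_1s_1}-Z_{s_2s_2}\ge\Lambda Z.
\end{equation}

The gradients of $|y|^2-|x|^2-MD$ with respect to $x$ and $y$ are
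$$a=-2x+MJy,\qquad b=2y-MJx.$$
Therefore $Z_{s_1}=\langle a,T_1\rangle$, $Z_{s_2}=\langle b,T_2\rangle$, and
\begin{gather*}
Z_{s_1s_1}=\kappa_1\langle a,N_1\rangle-2,\qquad Z_{s_2s_2}=\kappa_2\langle b,N_2\rangle+2,\\
Z_t=(\kappa_1-h)\langle a,N_1\rangle+(\kappa_2-h)\langle b,N_2\rangle+cMD.
\end{gather*}
By \eqref{eq:max}, $a$ is parallel to $N_1$. Both $\langle a,x\rangle=-2|x|^2-MD$ and $\langle N_1,x\rangle=-p_1$ are negative, so $a=|a|N_1$. The curvatures and the constants $\pm2$ cancel in \eqref{eq:max}, and we are left with
\begin{equation}\label{eq:main}
\Lambda Z\le-h\langle a,N_1\rangle-h\langle b,N_2\rangle+cMD\le h\big(|b|-|a|\big)+cMD.
\end{equation}

Let $K=\sqrt{4+M^2}\ge2$. Substituting $MD=|y|^2-|x|^2-Z$, we find
\begin{align*}
|a|^2&=4|x|^2+M^2|y|^2+4MD=K^2|y|^2-4Z,\\
|b|^2&=4|y|^2+M^2|x|^2-4MD=K^2|x|^2+4Z.
\end{align*}
The inequalities $\sqrt{1-\xi}\ge1-\xi$ for $0\le\xi\le1$ and $\sqrt{1+\xi}\le1+\xi/2$ for $\xi\ge0$ now give $|a|\ge K|y|-2Z/|y|$ and $|b|\le K|x|+Z/|x|$. Since $|y|>|x|$,
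$$|b|-|a|\le-2\big(|y|-|x|\big)+\frac{3Z}{|x|}.$$
On the other hand, Lemma \ref{lem:basic} and the choice of $c$ give
$$cMD\le c\big(|y|^2-|x|^2\big)\le\frac{cL}{2}\big(|y|-|x|\big)\le2h\big(|y|-|x|\big).$$
So \eqref{eq:main} reduces to $\Lambda Z\le3hZ/|x|$, which contradicts the choice of $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:star}
Let $2\delta=Re^{-M_0}/(1+M_0)$. For all $t\in[0,\omega)$,
$$\left|\frac{r_\theta}{r}\right|\le\frac{M(t)}{2},\qquad
\left|\log\frac rR\right|\le M(t),\qquad p\ge2\delta.$$
\end{corollary}

\begin{proof}
Lemma \ref{lem:two}, applied with the two points in either order, says that
$$|r(\theta+\alpha,t)^2-r(\theta,t)^2|\le M\,r(\theta+\alpha,t)\,r(\theta,t)\,|\sin\alpha|.$$
Divide by $|\alpha|$ and let $\alpha\to0$ to get the first bound. Every $\theta$ lies within $\pi/2$ of an angle at which $r=R$, so the second bound follows by integration. The third then follows from \eqref{eq:polar}.
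\end{proof}

\begin{remark}
With $h=c=0$ and any $\Lambda>0$, the proof of Lemma \ref{lem:two} applies to the CSF and stops at \eqref{eq:main}. So the CSF preserves the inequality $|y|^2-|x|^2\le M_0|\det(x,y)|$ for these curves.
\end{remark}

\subsection{Bounds for the curvature}

\begin{lemma}\label{lem:curv}
For every $m\ge0$, the function $\kappa^{(m)}=\partial_s^m\kappa$ is bounded on $S^1\times[0,\omega)$, whether $\omega$ is finite or not.
\end{lemma}

\begin{proof}
Put $w=p-\delta$ and $q=\kappa/w$. By Corollary \ref{cor:star} and Lemma \ref{lem:basic}, $\delta\le w\le L/4$, and hence $0<hw<2$. Equations \eqref{eq:kappa} and \eqref{eq:p} give
$$w(q_t-q_{ss})-2w_sq_s=-q\,\big[\delta\kappa^2-(2-hw)\kappa+h\big].$$
Wherever $|q|>2/\delta^2$ we have $|\kappa|>2/\delta$, so the bracket is positive. The maximum principle, applied to $q$ and to $-q$, yields
$$|q|\le\max\big\{\max|q(\cdot,0)|,\ 2/\delta^2\big\}.$$
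Thus $\kappa=qw$ is bounded.

Write $\Box=\partial_t-\partial_s^2$. Differentiating \eqref{eq:kappa} with the commutator in \eqref{eq:basic}, we see by induction that for $m\ge1$
$$\Box\kappa^{(m)}=P_m\kappa^{(m)}+Q_m,$$
where $P_m,Q_m$ are polynomials in $h,\kappa,\dots,\kappa^{(m-1)}$. Assume that $\kappa,\dots,\kappa^{(m-1)}$ are bounded. Since $h$ is bounded, so are $P_m$, $Q_m$ and $\Box\kappa^{(m-1)}$. Hence there is a constant $C\ge1$ with
$$\Box\big(\kappa^{(m)}\big)^2\le C+C\big(\kappa^{(m)}\big)^2,\qquad
\Box\big(\kappa^{(m-1)}\big)^2\le C-2\big(\kappa^{(m)}\big)^2.$$
The function $f=(\kappa^{(m)})^2+C(\kappa^{(m-1)})^2$ then satisfies $\Box f\le C'-f$ for some constant $C'$. By the maximum principle $f\le\max\{\max f(\cdot,0),C'\}$, which bounds $\kappa^{(m)}$.
\end{proof}

\subsection{Extending the flow}

\begin{corollary}\label{cor:global}
We have $\omega=+\infty$.
\end{corollary}

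\begin{proof}
Suppose that $\omega$ is finite. Integrating $(\log g)_t=-\kappa(\kappa-h)$ in time bounds $g$ and $1/g$. As $\partial_\varphi=g\partial_s$, the $m$-th $\varphi$-derivative of $\kappa(\kappa-h)$ is a polynomial in $h$, the $\kappa^{(j)}$, and $g,\dots,\partial_\varphi^{m-1}g$. So, by induction, the same integration bounds all $\varphi$-derivatives of $g$. By the Frenet equations and Lemma \ref{lem:curv}, all $\varphi$-derivatives of $X_t=(\kappa-h)N$ are then bounded.

It follows that $X(\cdot,t)$ converges in $C^\infty$, as $t\to\omega$, to a regular closed curve. The limit has $p\ge2\delta$ and winds once around $O$, so it is embedded. Restarting the flow from it extends the solution smoothly beyond $\omega$, with $p>0$ for a further short time. This contradicts the definition of $\omega$.
\end{proof}

\section{Convergence and convexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
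By Corollary \ref{cor:global}, the solution is smooth and star-shaped with respect to $O$ for all $t\ge0$. Let $u(\theta,t)=\log(r(\theta,t)/R)$, and let $\|\cdot\|$ denote the supremum over $\theta$. Corollary \ref{cor:star} gives
$$\|u(\cdot,t)\|\le M_0e^{-ct}.$$

By Lemmas \ref{lem:basic} and \ref{lem:curv} and the Frenet equations, $X$ and each of its $s$-derivatives are bounded uniformly in time. Moreover $r\ge p\ge2\delta$. Since $r=|X|$, $p=\det(X,X_s)$ and $\partial_\theta=(r^2/p)\partial_s$, each $\theta$-derivative of $u$ is also bounded uniformly in time. For a smooth periodic function $f$, Taylor's formula gives $\|f'\|^2\le4\|f\|\,\|f''\|$. Applying this to $u,u_\theta,u_{\theta\theta},\dots$ in turn, we obtain constants $C_m$ with
$$\|\partial_\theta^mu(\cdot,t)\|\le C_m\exp(-2^{-m}ct),\qquad m=0,1,2,\dots.$$
Thus $r=Re^u$ tends to $R$ exponentially fast in every $C^k$ norm. In particular the curvature
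$$\kappa=\frac{1+u_\theta^2-u_{\theta\theta}}{Re^u\,(1+u_\theta^2)^{3/2}}$$
tends uniformly to $1/R$. After a finite time, therefore, $X(\cdot,t)$ is an embedded closed curve of positive curvature, and so it is strictly convex.
\end{proof}

\end{document}
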